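# Motivic zeta functions of arbitrary quasi-ordinary hypersurfaces and their poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be an analytic germ on $\mathbf C^{d+1}$ whose zero set is a quasi-ordinary hypersurface, with any number of components, of any multiplicities. We give closed formulas for the motivic and topological zeta functions and the motivic Milnor fiber of $f$. We prove that the naive motivic zeta function, the topological zeta function and the spectrum are determined by the embedded topological type and the multiplicities. We also find exactly the poles of the zeta functions in a neighbourhood of the origin, with their orders.

## Introduction

A hypersurface germ $(S,0)\subset(\mathbf C^{d+1},0)$ is called *quasi-ordinary* (q.o.) when some finite projection to $\mathbf C^d$ branches only over the coordinate hyperplanes. These are the singularities which remain after resolving a discriminant, as in Jung's method. The germs obtained in this way are often reducible, and even an irreducible q.o. germ is often reducible at nearby points.

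Denef and Loeser attached to a germ $f$ the motivic zeta function $Z(f,T)_0$, its naive version $Z^{\rm naive}(f,T)_0$, the topological zeta function $Z_{\rm top}(f,s)_0$ and the motivic Milnor fiber $\mathcal S_{f,0}$ (see [DL1, DL2]). Guibert [Gu] computed the motivic invariants of plane curves. For an *irreducible* q.o. polynomial, González Pérez and González Villa [GG, Theorem 3.7] expressed all four through the characteristic exponents. They deduced from Gau's theorem [Ga] that these are topological invariants.

Reducible q.o. germs had been treated by Artal Bartolo, Cassou-Noguès, Luengo and Melle Hernández [ACLM], who gave a recursion for the naive zeta function in order to prove the monodromy conjecture. As shown in [GG], that recursion is inaccurate for $d\ge2$. Both papers give lists of candidate poles. The actual poles for $d=1$ were determined by Veys [V].

We prove three results, valid for every q.o. germ.

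* Theorem 3.1 gives closed formulas for the four invariants, as sums over the Eggers–Wall tree.
* Theorem 3.3 proves the topological invariance of $Z^{\rm naive}$, $Z_{\rm top}$ and the spectrum. This does not follow from Gau's theorem, which concerns irreducible germs.
* Theorem 3.5 computes the largest order of a given pole at the points near the origin. The answer is the same for the three zeta functions. In particular, all the candidate poles of [GG] occur.

The examples in Section 8 show the limits of these statements. For reducible germs, $Z(f,T)_0$ and $\mathcal S_{f,0}$ are not topological invariants. The converse of Theorem 3.3 fails already for irreducible surfaces. Finally, a pole present at nearby points may cancel at the origin. We do not classify such cancellations.

To obtain the formulas we sort the arcs by the set of roots of $f$ nearest to them, and use no resolution. The resulting cones extend those of [GG]. The topological argument uses Lipman's branching orders [Li], in the spirit of [Ga]. The study of the poles combines transversal sections, as in [ACLM], with analogues of the sign and monotonicity arguments known for curves [Lo, V].

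## 1. Zeta functions and orders of poles

We follow the conventions of [GG, Section 1]. For a germ $f$ at a point $\mathbf p$, let $\mathcal X_n$ be the variety of $n$-jets at $\mathbf p$ along which $f$ has order $n$. Let $\mathcal X_{n,1}\subset\mathcal X_n$ be the part where the leading coefficient of $f$ is $1$, with its $\mu_n$-action. Then
$$Z(f,T)_{\mathbf p}=\sum_{n\ge1}[\mathcal X_{n,1}]\mathbf L^{-n(d+1)}T^n,\qquad \mathcal S_{f,\mathbf p}=-\lim_{T\to\infty}Z(f,T)_{\mathbf p},$$
and $Z^{\rm naive}$ is defined with $\mathcal X_n$ in place of $\mathcal X_{n,1}$. All identities are understood in the completed Grothendieck rings, where $\mathbf L^a-1$ is invertible for $a\geq1$.

Let $\mathrm P$ be the virtual Poincaré polynomial, with $\mathrm P(\mathbf L)=u^2$. The formulas of [DL1, DL2] in terms of a resolution give
$$Z_{\rm top}(f,s)=\lim_{u\to1}\mathrm P(Z^{\rm naive})(u,u^{-2s}).\tag{1.1}$$

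Let $\alpha\in\mathbf Q_{>0}$. The *order at $-\alpha$* of a motivic series $Z$ is the least $k$ with the following property: $Z$ becomes a polynomial in $T$ after multiplication by finitely many factors $1-\mathbf L^{-a}T^b$, $b\geq1$, at most $k$ of which have $a/b=\alpha$. For a rational function of $s$, the order is the usual pole order, or $0$ if there is no pole.

**Lemma 1.1.** *The order of $Z_{\rm top}$ at $-\alpha$ is at most that of $Z^{\rm naive}$, and at most that of $Z$.*

*Proof.* The convergence in (1.1) is uniform on a small circle around $-\alpha$. For real $u>1$ near $1$ there is no other pole inside this circle. The maximum principle gives the first claim. For the second, use in addition that $\mathrm P(\mathcal X_n)=(u^2-1)\mathrm P(\mathcal X_{n,1}/\mu_n)$, and that $[X]\mapsto \mathrm P(X/\hat\mu)$ is continuous and $\mathbf Z[\mathbf L^{\pm1}]$-linear. ∎

**Lemma 1.2.** *Let $\theta$ be a relatively open, strictly convex rational cone. Let $\xi,\eta$ be integral linear forms with $\xi>0$ and $\eta\ge0$ on its rays. The order at $-\alpha$ of the sum of $\mathbf L^{-\xi}T^{\eta}$ over the lattice points of $\theta$ is at most the dimension spanned by the rays on which $\xi=\alpha\eta$.*

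*Proof.* Triangulate $\theta$ without adding rays. The series of a simplicial cone has one denominator factor for each ray. ∎

## 2. Quasi-ordinary polynomials and their trees

Let $f=\prod_a f_a^{m_a}\in\mathbf C\{x_1,\dots,x_d\}[y]$, where the $f_a$ are distinct irreducible Weierstrass polynomials. We call $f$ *q.o.* if the discriminant of $\prod f_a$ is a monomial times a unit. Units do not affect our invariants, so this covers every germ with q.o. zero set $S=\bigcup S_a$.

By the Jung–Abhyankar theorem, the set $\mathcal R$ of distinct roots lies in some $\mathbf C\{x^{1/\delta}\}$. The group $G=\mu_\delta^d$ acts on it, with one orbit for each $f_a$. Write
$$\zeta-\zeta'=x^{\lambda(\zeta,\zeta')}\cdot\text{unit},\qquad \lambda(\zeta,\zeta)=\infty,$$
and order $\mathbf Q^d$ coordinatewise. Of the three exponents defined by three roots, two are equal and at most the third. In particular, the exponents $\lambda(\zeta,\cdot)$ form a chain.

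A *ball* is a set $B=\{\zeta':\lambda(\zeta,\zeta')\ge\lambda(\zeta,\zeta'')\}$, with $\zeta,\zeta''\in\mathcal R$. Its *pieces* are its maximal proper subballs. The $G$-orbits of balls are the vertices of a tree, to which we add a base vertex $o$ below $\mathcal R$. This is the Eggers–Wall tree (see [PP, GBG]). The parent of $v$ is denoted by $v'$. The leaves correspond to the $f_a$, and the other vertices $v\neq o$ are called *nodes*.

For $v\ne o$, choose a ball $B$ in $v$, with stabilizer $G_B$. We use the following notation, also with $B$ as index.

* $m_v$ is the number of roots in $B$, counted with their multiplicities $m_\zeta$.
* $\lambda_v$ is the least exponent between elements of $B$. It is $\infty$ for a leaf, and $\lambda_o=0$.
* $M_v$ is the lattice of exponents of the monomials fixed by $G_B$. Its dual is $N_v$, and $\iota_v=[M_v:\mathbf Z^d]$.
* $c_v=\sum_{\zeta'\notin B}m_{\zeta'}\lambda(\zeta,\zeta')$, for any $\zeta\in B$.
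* For a node, $n_v=[M_v+\mathbf Z\lambda_v:M_v]$ and $q_v=c_v+m_v\lambda_v$. We put $q_o=0$.

Note that $q_{v'}=c_v+m_v\lambda_{v'}$.

Let $\phi_B$ be the mean of the elements of $B$. It is fixed by $G_B$. So is $\prod_{\zeta'\notin B}(\phi_B-\zeta')^{m_{\zeta'}}=x^{c_v}\cdot\text{unit}$, whence $c_v\in M_v$.

Suppose that $v$ is a node. The roots in a piece $C$ have the form
$$\zeta=\phi_B+x^{\lambda_v}(\gamma_C+\text{terms vanishing at }0),$$
with distinct constants $\gamma_C$. If $n_v=1$, we add a multiple of $x^{\lambda_v}$ to $\phi_B$, so that no $\gamma_C$ is zero. The group $G_B$ multiplies the $\gamma_C$ by the character $\lambda_v$, whose image is $\mu_{n_v}$. Hence $v$ has two kinds of children.

* There is at most one *central* child, with $\gamma_C=0$ and lattice $M_v$. Its multiplicity is $m_{v,0}$, taken to be $0$ if it is absent.
* There are $b_v\ge1$ *lateral* children, with lattice $M_v+\mathbf Z\lambda_v$. The $j$-th has multiplicity $m_{v,j}$ and accounts for the $n_v$ pieces with $\gamma_C^{n_v}=\tau_j$. The $\tau_j\in\mathbf C^*$ are distinct.

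Thus
$$m_v=m_{v,0}+n_v\sum_{j\ge1} m_{v,j}.\tag{2.1}$$
On the torus with character lattice $M_v\times\mathbf Z$ we define
$$F_v=x^{c_v}z^{m_v},\qquad f_v=x^{c_v}z^{m_{v,0}}\prod_{j\geq 1}(z^{n_v}-\tau_jx^{n_v\lambda_v})^{m_{v,j}}.$$
For a leaf we put $f_v=F_v$.

**Remark 2.1.** Fix a root $\zeta$ of $f_a$. Let $\Lambda_{ab}$ be the multiset of the $\lambda(\zeta,\zeta')$, for $\zeta'$ a root of $f_b$. These multisets and the $m_a$ determine all the data above except the $\tau_j$. Indeed, the vertices $v\neq o$ on the path to the leaf $a$ correspond to the distinct elements of $\bigcup_b\Lambda_{ab}$. Such a vertex lies on the path to $b$ if and only if $\lambda_v\le\max\Lambda_{ab}$. Finally, $M_v$ is generated over $\mathbf Z^d$ by the elements of $\Lambda_{aa}$ smaller than $\lambda_v$.

**Remark 2.2.** Let $\mathbf p\in S$ be near $0$, on the graph of a root $\zeta$, and put $I=\{i:x_i(\mathbf p)=0\}$. The germ of $f$ at $\mathbf p$ is again q.o. Its roots are $\zeta$ and the $\zeta'$ with $\lambda(\zeta,\zeta')|_I\ne0$. The exponents are restricted to $I$, and $G$ is replaced by $G_I=\mu_\delta^I$.

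## 3. The main results

For $v\ne o$ consider the following cones of points $(\nu,r)\in\mathbf R_{>0}^d\times\mathbf R$, with lattice $N_v\times\mathbf Z$:
$$\sigma_v^-:\ \langle\nu,\lambda_{v'}\rangle<r<\langle\nu,\lambda_v\rangle,\qquad \rho_v:\ r=\langle\nu,\lambda_v\rangle,\qquad \sigma_v^+:\ r>\langle\nu,\lambda_v\rangle.$$
Let $\Theta_v$ consist of $\sigma_v^-$, of $\rho_v$ if $v$ is a node, and of $\sigma_v^+$ if $v$ is a node without central child. Put
$$\xi=\nu_1+\dots+\nu_d+r,\qquad \eta_v=\langle\nu,c_v\rangle+m_v\min(r,\langle\nu,\lambda_v\rangle).$$
For $\theta\in\Theta_v$, let $S_\theta$ be the sum of $\mathbf L^{-\xi}T^{\eta_v}$ over the lattice points of $\theta$. It is a rational function of $\mathbf L$ and $T$.

For a node $v$, the character $W=z^{n_v}x^{-n_v\lambda_v}$ generates the kernel of the map $M_v\times\mathbf Z\to M_v+\mathbf Z\lambda_v$, $(c,m)\mapsto c+m\lambda_v$. Let $D_v$ be the integral length of $q_v$ in the target lattice. Then $F_v=U^{D_v}W^{h}$, where $U,W$ are part of a basis of characters. Define the curve
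$$C_v=\Big\{(U,W)\in(\mathbf C^*)^2:\ U^{D_v}W^h\prod_{j\geq1}(1-\tau_j/W)^{m_{v,j}}=1\Big\},$$
with $\mu_{D_v}$ acting on $U$.

Let $d_v^-$ be the integral length of $(c_v,m_v)$ in $M_v\times\mathbf Z$. If $\sigma_v^+\in\Theta_v$, let $d_v^+$ be that of $q_v$ in $M_v$. Set
$$c_1(\sigma_v^\pm)=[\mu_{d_v^\pm}],\quad c_1(\rho_v)=[C_v],\quad c(\sigma_v^\pm)=\mathbf L-1,\quad c(\rho_v)=(\mathbf L-1)(\mathbf L-1-b_v),$$
with $c_1(\sigma_v^+)=0$ if $\sigma_v^+\notin\Theta_v$.

If $v$ is a node or $v=o$, let $\ell_v$ be the number of nonzero coordinates of $\lambda_v$, and put
$$A_{v,i}(s)=1+\lambda_{v,i}+q_{v,i}s,\qquad P_v(s)=\prod_{i=1}^dA_{v,i}(s)^{-1}.$$
For a leaf put $P_v=0$.

**Theorem 3.1.** *For every q.o. polynomial $f$,*
$$Z(f,T)_0=\sum_{v\ne o}\sum_{\theta\in\Theta_v}c_1(\theta)(\mathbf L-1)^{\dim\theta-1}S_\theta,$$
$$Z^{\rm naive}(f,T)_0=\sum_{v\ne o}\sum_{\theta\in\Theta_v}c(\theta)(\mathbf L-1)^{\dim\theta-1}S_\theta,$$
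$$Z_{\rm top}(f,s)_0=1+\sum_{v\ne o}\frac{m_vs}{\iota_v(1+m_vs)}\,(P_v-P_{v'}),\tag{3.1}$$
$$\mathcal S_{f,0}=\sum_{v\ne o}(1-\mathbf L)^{\ell_{v'}}[\mu_{d_v^-}]+\sum_{v\ \rm node}(1-\mathbf L)^{\ell_v-1}\big([C_v]+c_1(\sigma_v^+)\big).$$

**Remark 3.2.** If $f$ is irreducible, the tree is a chain whose nodes are the characteristic exponents, and we recover the computation of [GG].

In general, the spectrum is $Sp'(f,0)=(-1)^d(Sp(\mathcal S_{f,0})-1)$, where $Sp(\mathbf L^j[X])=t^jSp([X])$ and $Sp([\mu_n])=\sum_{0\le k<n}t^{k/n}$. The classical Hodge numbers of cyclic covers of $\mathbf P^1$ give
$$Sp([C_v])=\sum_{0\le k<D_v}t^{k/D_v}\big((1-\omega_k)t+\omega_k-b_v-1\big).$$
Here $\omega_k$ is the sum of the fractional parts of $-ke/D_v$, as $e$ runs through the orders of $W^h\prod(1-\tau_j/W)^{m_{v,j}}$ at $0$, $\infty$ and the $\tau_j$.

**Theorem 3.3.** *Let $f,\tilde f$ be q.o. polynomials. Suppose that a homeomorphism of $(\mathbf C^{d+1},0)$ maps $S$ onto $\tilde S$ and preserves the multiplicities $m_a$. Then, in suitable q.o. coordinates, the formulas of Theorem 3.1 for $f$ and $\tilde f$ agree term by term, except for the values of the $\tau_j$. In particular $f$ and $\tilde f$ have the same naive motivic zeta function, the same topological zeta function and the same spectrum.*

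Fix now $\alpha\in\mathbf Q_{>0}$, and put $I_v=\{i:A_{v,i}(-\alpha)=0\}$.

**Definition 3.4.** A vertex $v\ne o$ is *flat* if $m_v\alpha=1$. A flat vertex is *resonant* if it is a leaf, or if $\lambda_{v,i}>\lambda_{v',i}$ for some $i\in I_{v'}$.

A node $v$ is *special* if its balls have at most $n_v+1$ pieces, and some $i\in I_v$ satisfies $\lambda_{v',i}=0$ and $\lambda_{v,i}=1/n_v$. This forces $m_v\alpha=n_v+1$.

Let $\kappa(\alpha)$ be the largest of $0$ and the numbers
$$|I_v|\ \ (v\text{ a non-special node}),\qquad |I_v|-1\ \ (v\text{ special}),\qquad |I_{v'}|+1\ \ (v\text{ resonant}).$$

**Theorem 3.5.** *Let $\mathbf p$ run through any sufficiently small neighbourhood of $0$ in $S$. For each of $Z(f,T)_{\mathbf p}$, $Z^{\rm naive}(f,T)_{\mathbf p}$ and $Z_{\rm top}(f,s)_{\mathbf p}$, the maximum over $\mathbf p$ of the order at $-\alpha$ equals $\kappa(\alpha)$.*

**Corollary 3.6.** *If $f$ is irreducible, every candidate pole in [GG, Corollary 3.17] is a pole of the three zeta functions at some point of every neighbourhood of $0$.*

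## 4. Contact of the arcs with the roots

Put $K=\mathbf C((t))$. For a lattice $M$ containing $\mathbf Z^d$ with finite index, let $\mathbf T_M$ be the torus with characters $M$. Let $\mathcal A_M$ be the set of $(x,z)\in\mathbf T_M(K)\times K$ such that
$$\nu:=\operatorname{ord}x\in\mathbf R^d_{>0},\qquad r:=\operatorname{ord}z>0.$$
For fixed $\nu$, the pair $(t^{-\nu}x,z)$ is an arc on $\mathbf T_M\times\mathbf C$. We use the motivic measure of these arcs, multiplied by $\mathbf L^{-\nu_1-\dots-\nu_d}$. For $M=\mathbf Z^d$ this is the usual measure of arcs on $\mathbf C^{d+1}$. Roots of unity act by rescaling $t$.

For a function $g$ on $X\subset\mathcal A_M$, let $\mathcal Z(g,X)$ be the series whose coefficient of $T^n$ is the $\mu_n$-equivariant measure of $X\cap\{g=t^n+\cdots\}$. We write $g\approx g'$ if $g/g'$ is a fixed nonzero constant plus terms of positive order. All our sets are stable under rescaling $t$ by $\mathbf C^*$, so $g\approx g'$ implies $\mathcal Z(g,X)=\mathcal Z(g',X)$.

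**Lemma 4.1.** *Let $M\subset M'$, with projection $\pi:\mathbf T_{M'}\to\mathbf T_M$. Let $\phi$ be a series with nonzero exponents in $M'\cap\mathbf R_{\ge0}^d$. The map*
$$\Psi:\mathcal A_{M'}\to\mathcal A_M,\qquad (x,z)\mapsto(\pi x,z+\phi(x)),$$
*preserves the equivariant measure of every cylinder with fixed $\nu$ on which it is injective.*

*Proof.* On $l$-jets, $\Psi$ induces the composite of an automorphism with the finite étale map given by $\pi$. This composite is equivariant. As $\pi$ is étale, $\Psi$ maps the arcs over a jet bijectively onto the arcs over its image. So for large $l$ the two cylinders have bases related by an equivariant bijective morphism, which is piecewise an isomorphism. ∎

Let $X_v\subset\mathcal A_{M_v}$ be defined by
$$r>\langle\nu,\lambda_{v'}\rangle,\qquad \operatorname{ord}(z-\gamma_Cx^{\lambda_v})\le\langle\nu,\lambda_v\rangle\ \text{ for all pieces }C.\tag{4.1}$$
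For a leaf, the second condition is replaced by $z\ne0$. The determination of $x^{\lambda_v}$ is irrelevant, since the set of the $\gamma_C$ is stable under $\mu_{n_v}$.

**Proposition 4.2.** *The maps $\Psi_v(x,z)=(\pi x,z+\phi_B(x))$ define a bijection from $\bigsqcup_{v\ne o}X_v$ onto the set of arcs at $0$ along which $x_1\cdots x_df\ne0$. On $X_v$ we have $f\circ\Psi_v\approx f_v$.*

*Proof.* Let $(x,y)$ be such an arc. The lifts $\hat x=(x_i^{1/\delta})$ with values in $\mathbf C((t^{1/\delta}))$ form a $G$-torsor. Let $B(\hat x)$ be the set of roots maximizing $\operatorname{ord}(y-\zeta(\hat x))$. It is a ball, since $\langle\nu,\cdot\rangle$ is strictly increasing on chains. Changing the lift moves this ball by the corresponding element of $G$. So the arc determines a vertex $v$.

The lifts for which $B(\hat x)$ is the chosen ball $B$ form one $G_B$-orbit. This orbit is Galois stable over $K$, because $y\in K$. It therefore defines a unique point of $\mathbf T_{M_v}(K)$ above $x$.

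The equality $B(\hat x)=B$ means that
$$\langle\nu,\lambda_{v'}\rangle<\operatorname{ord}(y-\zeta)\le\langle\nu,\lambda_v\rangle\quad\text{for all }\zeta\in B.$$
With $z=y-\phi_B$, this is (4.1), which proves bijectivity. Under (4.1), $y-\zeta$ has the leading term of $z-\gamma_Cx^{\lambda_v}$ if $\zeta\in C\subset B$, and that of $\phi_B-\zeta$ if $\zeta\notin B$. For a leaf $B=\{\zeta\}$ we have $y-\zeta=z$. Multiplying over the roots gives the last assertion. ∎

## 5. Proof of the formulas

**The motivic zeta functions.** Discard the null set $z=0$. Then $(\nu,r)$ runs, on $X_v$, through the lattice points of the cones $\theta\in\Theta_v$, and $\operatorname{ord}f_v=\eta_v(\nu,r)$.

The leading coefficient of $f_v$ is the value of a function $g_\theta$ at the leading coefficients of $(x,z)$. This function is $F_v$ on $\sigma_v^-$, it is $f_v$ on $\rho_v$, and it is a constant times $x^{q_v}$ on $\sigma_v^+$. Condition (4.1) says exactly that this value is nonzero.

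By Lemma 4.1 and Proposition 4.2, the point $(\nu,r)$ contributes $[g_\theta=1]\,\mathbf L^{-\xi}T^{\eta_v}$ to $Z$. Here the hypersurface is taken in $\mathbf T_{M_v}\times\mathbf C^*$, and $\mu_{\eta_v}$ acts through the cocharacter $(\nu,r)$. In a suitable basis of characters, the hypersurface is
$$\mu_{d_v^\pm}\times(\mathbf C^*)^d\qquad\text{or}\qquad C_v\times(\mathbf C^*)^{d-1}.$$
On the first factor the action is through the canonical quotient $\mu_{d_v^\pm}$ or $\mu_{D_v}$ of $\mu_{\eta_v}$. On the second it is diagonal. So the class is $c_1(\theta)(\mathbf L-1)^{\dim\theta-1}$. Likewise $[g_\theta\ne0]=c(\theta)(\mathbf L-1)^{\dim\theta-1}$. Countable additivity gives the first two formulas.

**The topological zeta function.** Put $T=\mathbf L^{-s}$ with $s>0$ and let $\mathbf L\to1^+$. Then $(\mathbf L-1)^{\dim\theta}S_\theta$ tends to the integral of $e^{-\xi-s\eta_v}$ over $\theta$, for the measure normalized by the lattice. For $\sigma_v^-$, $\rho_v$ and $\sigma_v^+$ these integrals are
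$$\frac{P_{v'}-P_v}{\iota_v(1+m_vs)},\qquad\frac{P_v}{n_v\iota_v},\qquad\frac{P_v}{\iota_v}.$$
The second occurs with the factor $-b_v$. Whether or not there is a central child, the cones of $\Theta_v$ other than $\sigma_v^-$ therefore contribute $P_v(1/\iota_v-\sum_{w'=v}1/\iota_w)$. Summed over the nodes, this is $1+\sum_{v\neq o}(P_v-P_{v'})/\iota_v$. Formula (3.1) follows.

**The motivic Milnor fiber.** For $u=v'$ or $u=v$, consider the cone $r>\langle\nu,\lambda_u\rangle$, with lattice $N_v\times\mathbf Z$ and linear form $\eta=\langle\nu,c_v\rangle+m_vr$. Each coordinate with $\lambda_{u,i}=0$ splits off and gives a factor $(\mathbf L-1)^{-1}$. What remains is an open simplicial cone of dimension $\ell_u+1$, with $\eta>0$ on its rays. Its series has limit $(-1)^{\ell_u+1}$.

In the same way $\lim S_{\rho_v}=(-1)^{\ell_v}(\mathbf L-1)^{\ell_v-d}$. So for a node the region $r\ge\langle\nu,\lambda_v\rangle$ has limit $0$. For every $v\neq o$ we obtain
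$$\lim S_{\sigma_v^-}=(-1)^{\ell_{v'}+1}(\mathbf L-1)^{\ell_{v'}-d}.$$

Finally, summing over $r$ gives
$$(\mathbf L-1)S_{\sigma_v^+}=\sum_\nu\mathbf L^{-\nu_1-\dots-\nu_d-\lfloor\langle\nu,\lambda_v\rangle\rfloor}\,T^{\langle\nu,q_v\rangle}.$$
Split off the same coordinates. The rest is a sum over the box $(0,\delta]^{\ell_v}$, divided by $\prod(1-\mathbf L^{-\delta(1+\lambda_{v,i})}T^{\delta q_{v,i}})$. Only the corner $(\delta,\dots,\delta)$ contributes to the limit, so $\lim(\mathbf L-1)S_{\sigma_v^+}=\lim S_{\rho_v}$. This completes the proof of Theorem 3.1. ∎

## 6. Proof of the topological invariance

We shall find q.o. coordinates and, for each $a$, a permutation $\pi_a$ of $\{1,\dots,d\}$ such that
$$\tilde\Lambda_{ab}=\pi_a\Lambda_{ab}\quad\text{for all }b.\tag{6.1}$$
This suffices. By Remark 2.1 the trees are then isomorphic, and the data defining the terms of each vertex agree up to a permutation of coordinates. Moreover, $Sp([C_v])$ does not depend on the $\tau_j$.

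If $S$ is irreducible, (6.1) is Gau's theorem: the normalized characteristic exponents are embedded topological invariants [Ga]. We assume from now on that $S$ is reducible, and call the homeomorphism $\Phi$.

### Branching orders

A reduced hypersurface germ with the embedded topological type of a hyperplane is smooth [A, Lê]. So $\Phi$ preserves singular loci. Homeomorphisms of analytic germs preserve irreducible components [GL, Appendix], and $\Phi$ lifts to the normalizations.

The set $Z_{a,I}=S_a\cap\{x_i=0,\ i\in I\}$ is irreducible of dimension $d-|I|$, being parametrized by a coordinate subspace. At a general point of it, let $E_{a,I}$ be the local degree of the projection of $S_a$, and let $r_{a,I}$ be the number of local components of $S_a$. Since $\Lambda_{aa}$ is a chain, Remark 2.2 gives
$$E_{a,I}=\max_{i\in I}E_{a,i}=r_{a,I}\,p_{a,I},$$
where $p_{a,I}$ is the size of the $G_I$-orbit of a root $\zeta$ of $f_a$.

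The normalization of each local component is the product of $\mathbf C^I/(G_I\cap G_\zeta)$ with a smooth germ. The local first homology group of its smooth part is the quotient of $G_I\cap G_\zeta$ by the subgroup generated by reflections. It has order $h_{a,I}=\prod_{i\in I}p_{a,i}/p_{a,I}$. Hence, as in [Li],
$$\frac{h_{a,I}\prod_{i\in I}r_{a,i}}{r_{a,I}}=\frac{\prod_{i\in I}E_{a,i}}{\max_{i\in I}E_{a,i}}.\tag{6.2}$$
At each point, the numbers $r$ and $h$ are preserved by $\Phi$. For $h$, note that removing a closed set of real codimension at least $4$ from a manifold does not change $H_1$.

Put $J_a=\{i:Z_{a,i}\subset\operatorname{Sing}S\}$. The map $\Phi$ induces a bijection $\pi_a:J_a\to\tilde J_a$. Applying (6.2) to pairs, we obtain:

**(T1)** *The numbers $\min(E_{a,i},E_{a,j})$, for $i\ne j$ in $J_a$, are preserved.*

Near a general point of $Z_{a,i}$, the hypersurface $S$ is an equisingular family of plane curves, hence topologically trivial. The local complement of one component gives the knot group of a branch, and so its Puiseux pairs. The cup product on the complement of two components gives their intersection number. Thus:

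**(T2)** *The equisingularity type of the transversal curve along $Z_{a,i}$, $i\in J_a$, is preserved, together with the distribution of its branches among the $S_b$.*

Let $i\notin J_a$. Then $r_{a,i}=1$, and the $i$-th coordinates in $\Lambda_{ab}$ vanish for $b\ne a$. Lipman's description of the singular locus [Li, Theorem 7.3] gives the following.

**(T3)** *Either $E_{a,i}=1$, or $E_{a,i}$ is the last characteristic integer $n$ of $f_a$. In the latter case the nonzero finite $i$-th coordinates in $\Lambda_{aa}$ all equal $1/n$. If $t_a$ indices $i\notin J_a$ are of this second kind, then $S_a\cap\operatorname{Sing}S$ has exactly $\binom{t_a}{2}$ components of dimension $d-2$.*

### The choice of coordinates

For each of $S$ and $\tilde S$, choose q.o. coordinates minimizing $\sum\deg f_a$. Translate $y$ so that the distinct roots have sum zero. All roots are then divisible by $x^{\lambda_{\mathcal R}}$.

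Call $i$ *principal* if $\lambda_{\mathcal R,i}>0$. In this case $Z_{a,i}=\{x_i=y=0\}$ and $E_{a,i}=\deg f_a$ for all $a$. We assume that $1$ is principal, and abbreviate $p_a=p_{a,1}$ and $r_a=r_{a,1}$.

For plane branches put $\langle\Gamma,\Gamma'\rangle=(\Gamma\cdot\Gamma')/(\operatorname{mult}\Gamma\operatorname{mult}\Gamma')$. Consider a transversal plane along $\{x_1=y=0\}$, and let $\ell$ be the line $x_1=0$ in it. A transversal branch $\Gamma\subset S_a$ has $(\ell\cdot\Gamma)=p_a$. Let $e_a$ be its multiplicity, and put
$$\vartheta_a=\langle\ell,\Gamma\rangle=p_a/e_a,\qquad\text{so that}\quad 1/\vartheta_a=\min(1,\operatorname{ord}_{x_1}\zeta).$$

Suppose that $\vartheta_a>1$, and let $g$ generate $G_{\{1\}}$. The terms of $\zeta$ with non-integral $x_1$-exponent have the same exponents as $\zeta-g\zeta=x^\lambda\cdot\text{unit}$. Hence
$$\zeta=x^\lambda\cdot\text{unit}+x_1\psi,\qquad\lambda_1=1/\vartheta_a,$$
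for a fractional power series $\psi$. The exponent $\min\Lambda_{aa}\le\lambda$ occurs in $\zeta$ and has first coordinate in $(0,1)$, so it equals $\lambda$.

Call $a$ *rigid* if $\vartheta_a>1$ and $\lambda$ has a second nonzero coordinate. Put $E_a^*=\max_{i\ne1}E_{a,i}$, or $1$ if $d=1$. Then
$$a\text{ is rigid}\iff E_a^*>r_ae_a,\qquad\text{and in that case }E_a^*=r_ap_a.\tag{6.3}$$
Indeed, if $a$ is rigid then $E_a^*=\deg f_a=r_ap_a$. If $\vartheta_a=1$ then $r_ae_a=\deg f_a$. In the remaining case, let $n$ be the denominator of $\lambda_1$. Only $\deg f_a/n$ elements of $\Lambda_{aa}$ exceed $\lambda$, so $E_a^*\le\deg f_a/n\le r_ae_a$.

**Lemma 6.1.** *Let $\vartheta$ be the largest $\vartheta_a$ with $a$ rigid, or $1$ if there is none. Then $\vartheta_a\le k:=\lceil\vartheta\rceil$ for all $a$.*

*Proof.* Put $\bar x_1=x_1+cy^k$ with $c$ general. Write $\zeta=x_1^{1/\vartheta_a}\chi$. If $\vartheta_a>k$, then $a$ is not rigid and $\chi$ is a unit. So on every $S_a$ we have
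$$\bar x_1=x_1^{\min(1,k/\vartheta_a)}\cdot\text{unit}.$$
The projection $(\bar x_1,x_2,\dots,x_d)$ is therefore finite on $S$. The preimage of the torus is still the smooth set $S\cap\{x_1\cdots x_d\ne0\}$, and $\partial\bar x_1/\partial x_1\ne0$ there. So the new projection is q.o. Its degree on $S_a$ is $\min(1,k/\vartheta_a)\deg f_a$. Minimality gives the claim. ∎

**Lemma 6.2.** *The preimage under $\Phi$ of a principal component $\{\tilde x_i=\tilde y=0\}$ is principal.*

*Proof.* The preimage lies in every $S_a$, so it equals $Z_{a,j}$ for one $j$ and all $a$. Suppose that $j$ is not principal. Every $\Lambda_{ab}$ has an element with positive $j$-th coordinate, hence larger than $\lambda_{\mathcal R}$. So all pieces of $\mathcal R$ are conjugate, and $\lambda_{\mathcal R}=\min\Lambda_{aa}$ for all $a$. In particular $E_{a,j}<\deg f_a$. By (T1),
$$\tilde E_{a,\pi_a(1)}=\min(E_{a,1},E_{a,j})<\deg f_a.$$

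If $S$ has a second principal index $i$, then (T1) for the pair $\{1,i\}$ contradicts this inequality. Otherwise no $a$ is rigid, and $\vartheta_a=1$ by Lemma 6.1. Then $\deg f_a$ is the multiplicity of the transversal curve of $S_a$ along $Z_{a,1}$. By (T2) it is at most $\tilde E_{a,\pi_a(1)}$, again a contradiction. ∎

### Proof of (6.1)

By Lemma 6.2 we may assume that $1$ is principal for both germs and that $\pi_a(1)=1$. By (T1), $E_{a,i}$ is preserved for $i\in J_a\setminus\{1\}$.

Formula (6.2) with $I=\{1,\dots,d\}$ shows that $\prod_{i\ne1}E_{a,i}$ is preserved. By (T3), both $n^{t_a}$ and $\binom{t_a}2$ are therefore preserved. They determine $t_a$, and also $n$ if $t_a>0$. So $\pi_a$ extends to a permutation which preserves $E_{a,i}$ for all $i\ne1$.

We next show that $p_a$ is preserved. By (6.3) and (T2), the rigid components correspond and have the same $p_a$. So $\vartheta$ and $k$ are preserved. If there is no rigid component, then $p_a=e_a$ for all $a$.

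Otherwise, choose a transversal branch $\Gamma$ of a rigid component with $\langle\ell,\Gamma\rangle=\vartheta$. Let $\Gamma'\subset S_b$ be any transversal branch. Recall that, for three plane branches, the two smallest of the three numbers $\langle\cdot,\cdot\rangle$ are equal.

* If $\langle\Gamma,\Gamma'\rangle<\vartheta$, then $\vartheta_b=\langle\Gamma,\Gamma'\rangle$.
* Otherwise $k-1<\vartheta\le\vartheta_b\le k$. Let $\beta$ be the first Puiseux exponent of $\Gamma'$ in generic coordinates, or $\infty$ if $\Gamma'$ is smooth. Since $\ell$ is smooth, $\vartheta_b$ is either $\beta$ or an integer less than $\beta$. So $\vartheta_b=\min(k,\beta)$.

In both cases $\vartheta_b$ is preserved, by (T2). Thus all the $p_{a,i}$ and all the degrees $\deg f_a$ are preserved.

For $i\in J_a$ we now know the equisingularity type of the transversal curve together with the line $x_i=0$. This determines the contact orders of its Puiseux roots in $x_i$, which are the nonzero $i$-th coordinates in $\Lambda_{ab}$. For $i\notin J_a$ these coordinates are given by (T3). The number of zero coordinates follows from $\deg f_b$. A chain with multiplicities is determined by its $d$ multisets of coordinates. This proves (6.1) and Theorem 3.3. ∎

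## 7. Determination of the poles

Write $A_v$ for the vector $(A_{v,i}(-\alpha))_i$. For a node $v$ we have
$$A_v-A_{v'}=(1-m_v\alpha)(\lambda_v-\lambda_{v'}).\tag{7.1}$$

### The upper bound

**Proposition 7.1.** *The zeta functions at $0$ have order at most $\kappa(\alpha)$ at $-\alpha$.*

*Proof.* We treat $Z$. The proof for $Z^{\rm naive}$ is the same, and Lemma 1.1 covers $Z_{\rm top}$.

On a ray $(\epsilon_i,\lambda_{u,i})$, where $\epsilon_i$ is a coordinate vector and $u\in\{v',v\}$, the form $\xi+s\eta_v$ equals $A_{u,i}(s)$. Suppose that $v$ is flat. By Lemma 1.2, the term of $\sigma_v^-$ has order at most $|I_{v'}|+1$ if $v$ is resonant. Otherwise $v$ is a non-special node, and the order is at most $|I_{v'}|=|I_v|$.

If $v$ is not flat, write the term of $\sigma_v^-$ as
$$\mathcal Z\big(F_v,\{r>\langle\nu,\lambda_{v'}\rangle\}\big)-\mathcal Z\big(F_v,\{r\ge\langle\nu,\lambda_v\rangle\}\big).\tag{7.2}$$
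Attach the first summand to $v'$. Attach the second, which is absent for a leaf, to $v$, along with the terms of $\rho_v$ and $\sigma_v^+$. By Lemma 1.2, the terms attached to a vertex $u$ have order at most $|I_u|$.

It remains to treat a special node $v$. If it has a flat child, that child is resonant or is a non-special node with the same set $I$. Then $\kappa(\alpha)\ge|I_v|$, and there is nothing to prove.

Assume that no child is flat. The terms attached to $v$ then add up to
$$\mathcal Z(f_v,\mathcal A_{M_v})-\mathcal Z(F_v,\mathcal A_{M_v}).\tag{7.3}$$
Indeed, $f_v\approx F_v$ where $r<\langle\nu,\lambda_v\rangle$. For a child $w$ with piece $C$, the map $(x,z)\mapsto(\pi x,z+\gamma_Cx^{\lambda_v})$ is injective on $\{r>\langle\nu,\lambda_v\rangle\}\subset\mathcal A_{M_w}$, and the pull-back of $f_v$ is $\approx F_w$. The images of these maps partition the set where the second condition of (4.1) fails. Lemma 4.1 now gives (7.3).

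Since $v$ is special, we may write
$$f_v=x^{c}z^{m_0}(z^n-\tau x^{n\lambda_v})^{m_1}.$$
Here $m_1$ is the multiplicity of a child, and so is $m_0$ unless it is zero. If $n=1$, this form is reached by translating $z$ by a multiple of $x^{\lambda_v}$.

Say the index in Definition 3.4 is $i=1$. Then $M_v=\mathbf Z\oplus M'$, the monomial $x^c$ does not involve $x_1$, and $x^{n\lambda_v}=x_1x^\beta$ with $\beta\in M'$. Up to a null set, $x_1$ ranges over $t\mathbf C[[t]]$ with its usual measure.

Where $nr\le\langle\nu,\beta\rangle$ we have $f_v\approx F_v$. Where $nr>\langle\nu,\beta\rangle$, the translation of $x_1$ by $z^n/(\tau x^\beta)$ is an equivariant bijection preserving the measure. It turns $f_v$ into a constant times $x^{c+m_1\beta}z^{m_0}x_1^{m_1}$.

So (7.3) is a difference of two monomial terms on the simplicial cone $nr>\langle\nu,\beta\rangle$. Its rays are $(\epsilon_i,\lambda_{v,i})$ for $i\ne1$, together with $(\epsilon_1,0)$ and $(0,1)$. The former give the factors $A_{v,i}(s)$. The last two give factors among $1$, $1+m_0s$, $1+m_1s$ and $1+m_vs$, none of which vanishes at $-\alpha$. The order is therefore at most $|I_v|-1$. ∎

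Let $\mathbf p$ and $I$ be as in Remark 2.2. A ball $B$ at $\mathbf p$ is also a ball at $0$, and the two sets of data compare as follows.

* The vectors $\lambda$ and $q$ of $B$ and of its parent are restricted to $I$. So $I_B$ becomes $I_B\cap I$.
* The index $n_B^{\mathbf p}$ is the order of the character $\lambda_B$ on $G_B\cap G_I$. It divides $n_B$.
* The pieces at $\mathbf p$ refine those at $0$. A piece $C$ is split exactly when it is not a singleton and $\lambda_C|_I=\lambda_B|_I$.

**Lemma 7.2.** *The number $\kappa_{\mathbf p}(\alpha)$ of the germ at $\mathbf p$ is at most $\kappa(\alpha)$.*

*Proof.* A ball resonant at $\mathbf p$ is resonant at $0$. The only case needing an argument is a ball $B$ which is special at $0$, non-special at $\mathbf p$, and has $I_B\subset I$.

Let $i$ be the index in Definition 3.4. Then $G_{\{i\}}\subset G_B$, so $n_B^{\mathbf p}=n_B$. Hence some piece $C$ is split, and $I_C\supset I_B$ by (7.1). It suffices to see that $C$ is not special at $0$. Recall that $m_B\alpha=n_B+1$. If $C$ is lateral, (2.1) gives $m_C\alpha<2$. If $C$ is central, then $\lambda_{C,i}=1/n_B$ gives $n_C\ge n_B$. In both cases $m_C\alpha<n_C+1$. ∎

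### Signs of the leading coefficients

**Lemma 7.3.** *If a node $v$ has $A_v\ge0$, then $m_v\alpha\le n_v+1$. In case of equality, some $i\in I_v$ satisfies $\lambda_{v',i}=0$ and $\lambda_{v,i}=1/n_v$.*

*Proof.* We may assume that $m_v\alpha>1$. Then $m_u\alpha>1$ for all $u\ne o$ on the path to $v$. Choose $i$ with $\lambda_{v,i}>\lambda_{v',i}$, and in this proof write $\lambda_u,A_u$ for the $i$-th coordinates.

Let $\frac1{p_u}\mathbf Z$ be the $i$-th projection of $M_u$. Let $h_u$ be the affine function of slope $1-m_u\alpha$ with $h_u(\lambda_{u'})=A_{u'}$, so that $h_u(\lambda_u)=A_u$. We claim that there is $a_u\in\frac1{p_u}\mathbf Z\cap[0,\lambda_{u'}]$ with
$$h_u(a_u)\le1/p_u,\quad\text{strictly unless }\lambda_{u'}=0.$$

For the first vertex take $a_u=0$. Suppose that the claim holds for $u$. If $\lambda_u>a_u$, then $\lambda_u-a_u\ge1/(n_up_u)$, and so
$$A_u\le\frac{n_u+1-m_u\alpha}{n_up_u}.\tag{7.4}$$
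Let $w$ be the next vertex on the path.

If $p_w=p_u$, take $a_w=a_u$. The functions $h_w$ and $h_u$ agree at $\lambda_u$, and $h_w$ has the larger slope. So $h_w(a_u)\le h_u(a_u)$, strictly if $a_u<\lambda_u$. If $a_u=\lambda_u>0$, the inequality for $u$ was already strict.

If $p_w\ne p_u$, then $w$ is lateral and $\lambda_u>a_u$. By (2.1), $m_u\alpha>n_u$. So (7.4) gives $A_u<1/(n_up_u)\le1/p_w$, and we take $a_w=\lambda_u$. The claim is proved.

Now (7.4) for $u=v$ gives the inequality of the lemma. Equality forces $A_v=0$ and $\lambda_{v'}=0$. Then $p_v=1$, $a_v=0$ and $\lambda_v=1/n_v$. ∎

**Lemma 7.4.** *If $A_v=0$ and $m_v\alpha>1$, every other node with $A=0$ is a descendant of $v$.*

*Proof.* By (7.1), every proper ancestor $u$ of $v$ has $A_u\ge0$ and $A_u\ne0$. Its child towards $v$ has $m\alpha>1$. If another child had $m\alpha\ge1$, then (2.1) would give $m_u\alpha>n_u+1$, against Lemma 7.3. So $m\alpha<1$ on the other branches at $u$, and $A\ge A_u$ there. ∎

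The coefficient of $P_v$ in (3.1), for a node $v$, is
$$R_v(s)=\frac{m_vs}{\iota_v(1+m_vs)}-\sum_{w'=v}\frac{m_ws}{\iota_w(1+m_ws)}.$$

**Lemma 7.5.** *Suppose that neither the node $v$ nor any of its children is flat.*

(i) *If $v$ is special, $R_v$ has a simple zero at $-\alpha$.*

(ii) *If $v$ is non-special and $A_v=0$, then either $R_v(-\alpha)<0$, or $R_v(-\alpha)>0$ and $v$ is the only node with $A=0$.*

*Proof.* Put
$$\beta_\infty=1+\frac{1+m_vs}{n_v},\qquad\beta_0=1-\frac{1+m_{v,0}s}{n_v},\qquad\beta_j=-m_{v,j}s\quad(1\le j\le b_v).$$
By (2.1) these functions have sum $2$, and
$$n_v\iota_vR_v=2+\sum_j\frac{\beta_j}{1-\beta_j}.\tag{7.5}$$
At $s=-\alpha$ none of them equals $1$, and $\beta_0,\dots,\beta_{b_v}$ are nonnegative. At least two of the latter are positive. Exactly two are positive if and only if there are at most $n_v+1$ pieces.

(i) Only three of the functions are not identically zero. For three numbers with sum $2$, the right side of (7.5) equals $\prod\beta_j/(1-\beta_j)$. Of these three, only $\beta_\infty$ vanishes at $-\alpha$, and it does so simply.

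(ii) Set $s=-\alpha$. By Lemma 7.3, $\beta_\infty\ge0$, and at least three $\beta_j$ are positive because $v$ is non-special.

Suppose that some $\beta_j>1$, and let $\beta<1$ be the sum of the others. Then (7.5) equals $\sum_{l\ne j}\beta_l/(1-\beta_l)-\beta/(1-\beta)$. This is negative, since at least two of the $\beta_l$ are positive.

Otherwise all $\beta_j<1$, and (7.5) is positive. In this case $m_v\alpha>1$, while $m_w\alpha<1$ for every child $w$. Uniqueness follows from Lemma 7.4 and (7.1). ∎

### Proof of Theorem 3.5

Put $k=\kappa(\alpha)$. Proposition 7.1 and Lemma 7.2 give the upper bound at every $\mathbf p$. By Lemma 1.1 it remains to find, when $k\ge1$, a point where $Z_{\rm top}$ has order $k$.

To *localize at $(B,I)$* will mean passing to a nearby point on a root of $B$ at which exactly the $x_i$ with $i\in I$ vanish. The other coordinates then disappear from (3.1), so we may take $d=|I|$.

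In (3.1), the summand of a flat vertex $w$ has order at most $|I_{w'}|+1$. If $w$ is not resonant, the order is at most $|I_{w'}|$, since $P_w$ and $P_{w'}$ then have the same leading coefficient. The other summands are combinations of the $P_u$ with coefficients regular at $-\alpha$.

*Case 1: at some point, $k=|I_{v'}|+1$ for a resonant vertex $v$.* If $I_{v'}=\emptyset$, then $v$ is a leaf, and $Z_{\rm top}=1/(1+m_vs)$ at a general point of that component. Otherwise localize at $(v,I_{v'})$, so that $d=k-1$. The coefficient of $(s+\alpha)^{-k}$ is the sum, over the flat $w$ with $A_{w'}=0$, of
$$\frac{\alpha}{\iota_w}\Big(\prod_iq_{w',i}^{-1}-\prod_iq_{w,i}^{-1}\Big),$$
where the second product is $0$ for a leaf. All these terms are positive, and $v$ provides one.

*Case 2: Case 1 occurs at no point, and at some point $k=|I_B|$ for a non-special node $B$.* Take that point as origin and localize at $(B,I)$ with $I=I_B$, reaching a point $\mathbf p$ with $d=k$. There the summands of flat vertices have order less than $k$. No node with $A=0$ is flat or has a flat child, since that would give $\kappa_{\mathbf p}(\alpha)>k$. So the coefficient of $(s+\alpha)^{-k}$ is
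$$\sum_{A_w=0}R_w(-\alpha)\prod_iq_{w,i}^{-1}.$$
By Lemma 7.5 this is nonzero as soon as one of these nodes is non-special.

Let $\bar B\supset B$ be the largest ball with $\lambda_{\bar B}|_I=\lambda_B|_I$. It is a ball at $\mathbf p$, with $A=0$. Suppose that it is special there. Write $n$ and $n^{\mathbf p}$ for its two indices. It has at least $n$ pieces at $0$ and at most $n^{\mathbf p}+1$ at $\mathbf p$. Since $n^{\mathbf p}$ divides $n$, either $n=n^{\mathbf p}$ or $(n,n^{\mathbf p})=(2,1)$.

In the second case its two pieces are conjugate at $0$ and $m_{\bar B}\alpha=2$. So they are flat, which was excluded.

In the first case $\bar B$ is special at $0$, so $\bar B\ne B$. The piece containing $B$ is then split at $\mathbf p$, and so are its conjugates in $\bar B$. This gives at least $n+2$ pieces, a contradiction.

*Case 3: neither case occurs at any point.* Then $k=|I_v|-1$ for a special node $v$. Localize at $(v,I_v)$, so that $d=k+1$. The chosen ball remains a ball there, because $\lambda_{v',i}=0<\lambda_{v,i}$ for some $i\in I_v$.

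By Lemma 7.2, every node with $A=0$ is now special, and so has $m\alpha>1$. By Lemma 7.4, $v$ is the only one. It has no flat child, so $R_vP_v$ has order exactly $k$ by Lemma 7.5(i).

Since Cases 1 and 2 are excluded, the non-special nodes, the flat vertices and the parents of flat vertices contribute orders less than $k$. The remaining special nodes $w\neq v$ contribute at most $|I_w|-1<k$, by Lemma 7.5(i). So the order is $k$. ∎

**Proof of Corollary 3.6.** The leaf gives the pole $-1$. Any other candidate $-\alpha$ of [GG] is a zero of some $A_{v,i}$. Then $\kappa(\alpha)\ge1$, except possibly when $v$ is special and $I_v=\{i\}$. In that situation [GG, Definition 3.15] retains the candidate only if the next vertex $w$ is a node with $\lambda_{w,i}=\lambda_{v,i}$. Then $i\in I_w$ and $m_w\alpha<2$. So $w$ is non-special and $\kappa(\alpha)\ge1$. ∎

## 8. Examples

**Example 8.1 (the $\tau_j$ matter).** Let $f$ define four distinct lines in $\mathbf C^2$. The weight one part of the Hodge realization of $\mathcal S_{f,0}$ contains $H^1$ of the elliptic curve branched over the four slopes. Its isogeny class varies with the cross-ratio. So $\mathcal S_{f,0}$ and $Z(f,T)_0$ are not topological invariants of reducible germs.

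**Example 8.2 (no converse).** Consider two irreducible q.o. surfaces with characteristic exponents
$$\lambda_1=(\tfrac52,\tfrac32),\qquad\lambda_2=(\tfrac{11}4,\tfrac{19}4),\qquad\lambda_3=(\tfrac{39}8,\tfrac{47}8)\ \text{ or }\ (\tfrac{47}8,\tfrac{39}8).$$
Both are normalized, so their topological types differ [Ga]. Split every $\sigma_v^-$ as in (7.2). Only the terms attached to the third node involve $\lambda_3$. At that node
$$M_v=\mathbf Z^2+\mathbf Z(\tfrac14,\tfrac14),\qquad c_v=4\lambda_1+2\lambda_2=(\tfrac{31}2,\tfrac{31}2).$$
Both are symmetric in the two coordinates, and $\tau_1$ can be scaled to $1$ at each node. So the two germs have the same $Z(f,T)_0$.

**Example 8.3 (a motivic pole cancelling at the origin).** Let $d=4$ and
$$f=y\,(y-x^{\lambda_v})(y-x^{\lambda_u})(y-x^{\lambda_u}-x^{\lambda_w}),$$
with $\lambda_u=(4,4,4,7)$, $\lambda_v=(5,6,6,9)$ and $\lambda_w=(5,4,4,13)$. Then
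$$A_v(s)=(6+18s,\ 7+20s,\ 7+20s,\ 10+32s),$$
$$A_w(s)=(6+18s,\ 5+16s,\ 5+16s,\ 14+40s),$$
and $\kappa(1/3)=1$. Only $v$ and $w$ can contribute to this pole.

Put $X_i=\mathbf L^{-1-\lambda_{v,i}}T^{q_{v,i}}$, and define $Y_i$ in the same way for $w$. The terms of $Z^{\rm naive}$ attached to $v$ and $w$ are $\prod X_i/(1-X_i)$ and $\prod Y_i/(1-Y_i)$, times a common factor without pole at $-1/3$. We have $X_1=Y_1$. Modulo $1-X_1$ we have $X_iY_i\equiv1$ and $X_2X_3X_4\equiv1$. Hence
$$\prod_{i=2}^4X_i(1-Y_i)+\prod_{i=2}^4Y_i(1-X_i)\equiv0.$$
So $-1/3$ is a pole at points arbitrarily near $0$, but not a pole of $Z^{\rm naive}(f,T)_0$.

**Example 8.4 (cancellation for an irreducible surface).** Take the characteristic exponents $(1366,\frac72)$, $(2729,\frac{15}4)$, $(2737,\frac{31}8)$, and $\alpha=1/6$. Only the second and third nodes have $I_v\neq\emptyset$, and $\kappa(\alpha)=1$. At these nodes $P_v$ has residues $-\frac1{1365}$ and $\frac1{156}$, while $R_v(-\alpha)$ equals $-\frac78$ and $-\frac1{10}$. The residue of $Z_{\rm top}(f,s)_0$ is $\frac1{1560}-\frac1{1560}=0$. Nearby points are therefore needed in Corollary 3.6 as well.

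## References

[A] N. A'Campo, *Le nombre de Lefschetz d'une monodromie*, Indag. Math. 35 (1973).

[ACLM] E. Artal Bartolo, Pi. Cassou-Noguès, I. Luengo, A. Melle Hernández, *Quasi-ordinary power series and their zeta functions*, Mem. Amer. Math. Soc. 178 (2005), no. 841.

[DL1] J. Denef, F. Loeser, *Caractéristiques d'Euler–Poincaré, fonctions zêta locales et modifications analytiques*, J. Amer. Math. Soc. 5 (1992).

[DL2] J. Denef, F. Loeser, *Geometry on arc spaces of algebraic varieties*, Progr. Math. 201, Birkhäuser, 2001.

[Ga] Y.-N. Gau, *Embedded topological classification of quasi-ordinary singularities*, with an appendix by J. Lipman, Mem. Amer. Math. Soc. 74 (1988), no. 388.

[GBG] E. R. García Barroso, J. Gwoździewicz, *Higher order polars of quasi-ordinary singularities*, arXiv:1907.03249.

[GG] P. D. González Pérez, M. González Villa, *Motivic Milnor fiber of a quasi-ordinary hypersurface*, arXiv:1105.2480.

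[GL] Y.-N. Gau, J. Lipman, *Differential invariance of multiplicity on analytic varieties*, Invent. Math. 73 (1983).

[Gu] G. Guibert, *Espaces d'arcs et invariants d'Alexander*, Comment. Math. Helv. 77 (2002).

[Lê] Lê D. T., *Calcul du nombre de cycles évanouissants d'une hypersurface complexe*, Ann. Inst. Fourier 23 (1973).

[Li] J. Lipman, *Topological invariants of quasi-ordinary singularities*, Mem. Amer. Math. Soc. 74 (1988), no. 388.

[Lo] F. Loeser, *Fonctions d'Igusa p-adiques et polynômes de Bernstein*, Amer. J. Math. 110 (1988).

[PP] P. Popescu-Pampu, *Sur le contact d'une hypersurface quasi-ordinaire avec ses hypersurfaces polaires*, J. Inst. Math. Jussieu 3 (2004).

[V] W. Veys, *Determination of the poles of the topological zeta function for curves*, Manuscripta Math. 87 (1995).
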